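\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}{Property}
\newtheorem{example}{Example}

\newcommand{\EFX}{\mathsf{EFX}}
\newcommand{\EFO}{\mathsf{EF1}}
\newcommand{\EFXX}{\mathsf{EF2X}}
\newcommand{\EFkX}{\mathsf{EFkX}}
\newcommand{\EFXp}{\mathsf{EFX}^{+}}
\newcommand{\EFXs}{\mathsf{EFX}^{\star}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\lexlarger}{\succ_{\mathsf{lex}}}
\newtcolorbox{rulebox}[1]{colback=blue!5,coltitle=blue!50!black,colframe=blue!25,title={\textbf{#1}}}

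\title{Closer to $\EFX$: Two Allocation Protocols\\ for Restricted Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible goods to agents with restricted additive valuations: each good has an inherent value, and each agent values it either at that amount or at zero. It is open whether a complete allocation that is envy-free up to any good ($\EFX$) always exists in this setting. The best known guarantees are $\EFXX$, due to Akrami, Rezvan, and Seddighin, and $1/\sqrt2$-$\EFX$, due to Kaviani, Seddighin, and Shahrezaei. We improve both.

Our first protocol finds a complete allocation in which a bundle envied by an agent contains at most one good that is worthless to her, and removing any other good ends the envy. This one allocation is $\EFXX$, is $\EFX$ with respect to positively valued goods, is $1/2$-$\EFX$, and maximizes the minimum utility. The factor $1/2$ is optimal for this combination.

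Our second protocol finds a complete $(1/\rho)$-$\EFX$ allocation, where $\rho$ is the real root of $\rho^3=\rho+1$. This raises the approximation factor from $0.707$ to $0.754$.
\end{abstract}

\section{Introduction}\label{intro}

Fair allocation asks how to share a resource among agents who disagree about the worth of its parts. In the discrete version of the problem, the resource is a set $M$ of indivisible goods. Each of $n$ agents has a valuation $v_i$ over the subsets of $M$ and is to receive a bundle $X_i$. Agent $i$ \emph{envies} agent $j$ if $v_i(X_j)>v_i(X_i)$.

Envy cannot always be avoided, since a good that everyone wants can go to only one agent. The usual remedy is to tolerate envy that disappears once a good is taken out of the envied bundle. This leads to two notions:
\begin{itemize}
\item $\EFO$ \cite{budish,lipton}: the envy disappears after \emph{some} good is removed.
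\item $\EFX$ \cite{caragiannis,plaut}: the envy disappears after \emph{any} good is removed.
\end{itemize}
Throughout the paper, ``any good'' includes the goods that are worthless to the envious agent. The weaker variant, in which only positively valued goods are removed, is denoted by $\EFXp$.

Complete $\EFO$ allocations exist for all monotone valuations \cite{lipton}. Complete $\EFX$ allocations may fail to exist for submodular valuations \cite{counter}, and their existence for additive valuations is open. Much of the work on the additive case therefore relaxes the requirement. In an $\alpha$-$\EFX$ allocation the $\EFX$ inequalities hold up to a factor $\alpha$, and in an $\EFXX$ allocation they hold after any two goods are removed. We study both relaxations for restricted additive valuations.

\subsection{Restricted Additive Valuations}

In a restricted additive instance, the valuations are additive and every good $g$ has an inherent value $v(g)$ with $v_i(g)\in\{0,v(g)\}$ for all $i$. Agents thus differ only in which goods they can use. The class is best known from the Santa Claus problem \cite{bansal}, whose objective is to maximize the minimum utility. The existence of complete $\EFX$ allocations is open for this class too. The following is known.
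\begin{enumerate}
\item Akrami, Rezvan, and Seddighin \cite{ars} proved that a complete $\EFXX$ allocation always exists. They also found an $\EFX$ allocation that discards fewer than $\lfloor n/2\rfloor$ goods.
\item The same paper gives, by a separate algorithm, a complete allocation that is $\EFXp$ and Pareto efficient.
\item Kaviani, Seddighin, and Shahrezaei \cite{kss} proved that a complete $1/\sqrt2$-$\EFX$ allocation always exists. Prakash HV \cite{prakash} recently obtained this factor for all additive valuations. We know of no better factor for the restricted class.
\end{enumerate}
These results use different allocations, and $\EFXX$ alone can be far from $\EFX$. It places no condition on a bundle with two goods, so it implies neither $\EFXp$ nor $\alpha$-$\EFX$ for any $\alpha>0$.

\subsection{Our Contribution}

For restricted additive valuations, an allocation is $\EFX$ exactly when the following two conditions hold whenever $i$ envies $j$. The amount of envy is at most the inherent value of each good in $X_j$, and $X_j$ contains no good that is worthless to $i$. We introduce the notion $\EFXs$, which keeps the first condition and permits a \emph{single} worthless good, provided that $v_i(X_j)\le 2v_i(X_i)$.

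Our first result, Theorem~\ref{thm:main}, is that a complete $\EFXs$ allocation always exists and can be chosen to maximize the minimum utility. Such an allocation is at once $\EFXX$, $\EFXp$, and $1/2$-$\EFX$, so the result strictly strengthens the main theorem of \cite{ars}. Our second result, Theorem~\ref{thm:approx}, is that a complete $(1/\rho)$-$\EFX$ allocation always exists, where $\rho^3=\rho+1$ and $1/\rho=0.7548\ldots$

Both protocols build on the \emph{configurations} of \cite{ars}. The agents are split into groups, and each group has a representative whose bundle determines the \emph{level} of the group. We add three ideas.

\paragraph{A margin above the level.} We run a leximin local search over $\EFXs$ allocations. When it stops, every agent who wants an unallocated good $h$ has a utility that exceeds her level by at least $v(h)$. This margin lets us hand all the remaining goods to the representatives so that nobody envies a bundle that grows.

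\paragraph{A bonus for singletons.} The second protocol counts a bundle with one good at $\rho$ times its value. As a result, no agent values an unallocated good at more than $1/\rho$ times her level. If her representative holds several goods, she then tolerates a bundle that overshoots her level by one good. The inequality needed for this is $1+1/\rho\le\rho^2$.

\paragraph{Carrying a good.} The other agents may not tolerate such an overshoot. When one of them objects, we take the last good out of the bundle and carry it along a chain of groups. The chain ends at a representative who holds one good and can safely take a second.

\medskip
In Section~\ref{sec:maxmin} we show that the factor $1/2$ in the first result cannot be improved while keeping $\EFXX$ and the optimal minimum utility. We also show that every guarantee better than $1/\sqrt2$ must sometimes give up the optimal minimum utility.

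We do not settle the existence of exact $\EFX$ allocations for restricted additive valuations. Our two results are obtained by different allocations. Both protocols are finite, but we claim no polynomial bound on their running times.

\section{Related Work}

Complete $\EFX$ allocations are known to exist for two agents and for identical valuations \cite{plaut}, for three additive agents \cite{cgm}, and for additive valuations in which each good is of interest to at most two agents \cite{multigraph}. Work on relaxations has followed three directions.
\begin{itemize}
\item \textbf{Approximation.} Plaut and Roughgarden \cite{plaut} obtained $1/2$-$\EFX$ for subadditive valuations. For additive valuations, the factor was raised to $0.618$ \cite{amn,farhadi} and then to $1/\sqrt2$ \cite{prakash}. A factor of $2/3$ had been shown earlier in several special cases \cite{afs}.
\item \textbf{Weaker comparisons.} The notion $\EFkX$, in which any $k$ goods are removed, comes from \cite{ars}. Complete $\EFXX$ allocations exist for four agents with cancelable valuations \cite{ags}, and when any two agents share at most one relevant good \cite{kss,hypergraph}. For additive valuations, $\frac{k+1}{k+2}$-$\EFkX$ is achievable for $k\ge2$ \cite{fkw}. For restricted additive valuations, $\EFO$ and epistemic $\EFX$ can be achieved together in polynomial time \cite{share}.
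\item \textbf{Unallocated goods.} This line began with \cite{cgh}. Chaudhury \textit{et al.}~\cite{charity} showed that $\EFX$ is achievable with fewer than $n$ goods left over.
\end{itemize}

Several of our tools come from these works. The construction of groups in Section~\ref{sec:star} and the trimming of bundles are variants of the envy-elimination of \cite{ars}, and the potential in Section~\ref{sec:approx} modifies the one used there. Shifting bundles along paths that are joined into a cycle by unallocated goods goes back to \cite{charity,cgm}. Leximin arguments for $\EFX$ appear in \cite{plaut}. The last step of our first protocol applies the envy-graph method of \cite{lipton} to groups. An envy graph with a multiplicative threshold is used for restricted additive valuations in \cite{kss}, and \cite{afs} also treats singletons differently from larger bundles.

\section{Preliminaries}\label{sec:prelim}

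Let $N=\{1,\ldots,n\}$ be the set of agents and $M$ the finite set of goods. We write $S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$.

\begin{definition}
An instance is \emph{restricted additive} if there are numbers $v(g)>0$ for $g\in M$ and sets $D_i\subseteq M$ for $i\in N$ such that $v_i(S)=v(S\cap D_i)$, where $v(S)=\sum_{g\in S}v(g)$. Agent $i$ \emph{wants} the goods in $D_i$. The other goods are \emph{worthless} to her.
\end{definition}

All instances below are restricted additive. An \emph{allocation} $X=\langle X_1,\ldots,X_n\rangle$ consists of pairwise disjoint subsets of $M$. Its \emph{pool} $P$ is the set of goods in no bundle, and $X$ is \emph{complete} if $P=\emptyset$. We write $u_i=v_i(X_i)$ for the utility of agent $i$ in the allocation named $X$. The allocation is \emph{non-wasteful} if $X_i\subseteq D_i$ for all $i$. In that case $u_j=v(X_j)\ge v_i(X_j)$ for all $i$ and $j$. An allocation is \emph{max-min optimal} if no allocation has a larger minimum utility.

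\begin{definition}
An allocation $X$ is
\begin{itemize}
\item $\alpha$-$\EFX$ if $u_i\ge\alpha\,v_i(X_j-g)$ for all $i,j$ and all $g\in X_j$, and $\EFX$ if this holds with $\alpha=1$;
\item $\EFXp$ if $u_i\ge v_i(X_j-g)$ for all $i,j$ and all $g\in X_j\cap D_i$;
\item $\EFXX$ if $u_i\ge v_i(X_j\setminus\{g,g'\})$ for all $i,j$ and all distinct $g,g'\in X_j$.
\end{itemize}
\end{definition}

Our first protocol achieves the following notion.

\begin{definition}\label{def:star}
Agent $i$ \emph{accepts} a set $S$ at utility $u\ge0$ if either $v_i(S)\le u$, or all of the following hold:
\begin{enumerate}
\item[(A1)] $v_i(S)\le u+v(g)$ for every $g\in S$;
\item[(A2)] at most one good of $S$ is worthless to $i$;
\item[(A3)] if some good of $S$ is worthless to $i$, then $v_i(S)\le 2u$.
\end{enumerate}
An allocation is $\EFXs$ if every agent accepts every bundle at her own utility.
\end{definition}

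\begin{observation}\label{obs:accept}
\leavevmode
\begin{enumerate}
\item[(i)] If $i$ accepts $S$ at utility $u$, then she accepts every subset of $S$ at every utility $u'\ge u$.
\item[(ii)] If $v_i(S-g)\le u$ for every $g\in S$, then $i$ accepts $S$ at utility $u$.
\end{enumerate}
\end{observation}
\begin{proof}
Each condition in Definition~\ref{def:star} is preserved when $S$ shrinks or $u$ grows, which gives (i). For (ii), suppose that $v_i(S)>u$. Then no good of $S$ is worthless to $i$, since removing such a good would not change $v_i(S)$. So (A2) and (A3) hold, and (A1) is the hypothesis.
\end{proof}

\begin{observation}\label{obs:implies}
Every $\EFX$ allocation is $\EFXs$. Every $\EFXs$ allocation is $\EFXp$, $\EFXX$, and $1/2$-$\EFX$.
\end{observation}
\begin{proof}
The first claim follows from Observation~\ref{obs:accept}(ii). For the second, suppose that $i$ envies $j$. By (A1), removing any good that $i$ wants ends the envy, so the allocation is $\EFXp$. By (A2), she wants at least one of any two goods of $X_j$, so it is $\EFXX$. Finally, either $X_j\subseteq D_i$ and removing any good ends the envy, or (A3) gives $v_i(X_j)\le2u_i$.
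\end{proof}

\subsection{Configurations}

We use the following version of the configurations of \cite{ars}. A \emph{configuration} consists of a non-wasteful allocation $X$ and a partition of the agents into groups $R_1,\ldots,R_t$. Each group $R_a$ has a \emph{representative} $r_a\in R_a$ and a \emph{level} $L_a$, with $0\le L_1\le\cdots\le L_t$. We write $\ell(i)$ for the level of the group containing $i$. Every configuration is required to have the next property.

\begin{property}[Reachability]\label{prop:reach}
For every $a$ and every $k\in R_a$, there is a sequence $r_a=j_0,j_1,\ldots,j_p=k$ of distinct agents of $R_a$ such that $v_{j_e}(X_{j_{e+1}})>L_a$ for $0\le e<p$.
\end{property}

We call such a sequence a \emph{path} to $k$. The two protocols choose their groups and levels differently.

\section{Transfer and Trimming}\label{sec:tools}

This section describes two auxiliary processes. The first passes goods around a cycle of groups.

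\begin{definition}
A \emph{transfer cycle} of a configuration consists of distinct indices $a_1,\ldots,a_q$ with $q\ge1$, agents $k_s\in R_{a_{s+1}}$ (where $a_{q+1}=a_1$), and pairwise disjoint sets
\[
S_s\subseteq (X_{r_{a_s}}\cup P)\cap D_{k_s},\qquad s=1,\ldots,q.
\]
\end{definition}

To \emph{transfer} along the cycle, we choose for every $s$ a path $j_0,\ldots,j_p$ to $k_s$ and set
\[
Y_{j_e}=X_{j_{e+1}}\cap D_{j_e}\quad(0\le e<p),\qquad Y_{k_s}=S_s .
\]
The agents on these paths are called \emph{moved}. Every other agent $i$ keeps $Y_i=X_i$, and goods that are no longer used return to the pool.

\begin{lemma}\label{lem:transfer}
The result $Y$ is a non-wasteful allocation. The moved agents lie in $R_{a_1}\cup\cdots\cup R_{a_q}$ and include the representatives of these groups. Every moved agent $i\notin\{k_1,\ldots,k_q\}$ receives a subset of a bundle of $X$, and $v(Y_i)>\ell(i)$.
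\end{lemma}
\begin{proof}
The paths lie in different groups, so they are disjoint. The old bundle of a moved non-representative is used only by her predecessor on the path. The pool and the old bundles of the moved representatives are used only by the pairwise disjoint sets $S_s$. Hence the new bundles are pairwise disjoint. The other claims follow from the construction and Property~\ref{prop:reach}.
\end{proof}

The second process, \emph{trimming}, takes a non-wasteful allocation $Y$ and repeats the following step. If some agent $i$ does not accept a bundle $Y_j$ at her current utility, choose $g\in Y_j$ with $v_i(Y_j-g)>v(Y_i)$ and return $g$ to the pool. Such a good exists by Observation~\ref{obs:accept}(ii).

\begin{lemma}\label{lem:trim}
Trimming ends with a non-wasteful $\EFXs$ allocation and does not lower the minimum utility. Moreover, let $\theta$ be a number such that every agent of utility at most $\theta$ in $Y$ accepts all the bundles of $Y$. Then these agents keep their bundles, and all other agents end with utility greater than $\theta$.
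\end{lemma}
\begin{proof}
Each step removes a good, so the process ends, and it can end only at an $\EFXs$ allocation. After a step, the utility of $j$ is $v(Y_j-g)\ge v_i(Y_j-g)>v(Y_i)$. Thus the minimum utility does not fall.

Call an agent low if her utility is at most $\theta$. As long as the low agents accept all bundles, the agent $i$ in a step is not low. By the inequality above, $j$ is then not low either before or after the step. So the step changes neither the set of low agents nor their bundles, and by Observation~\ref{obs:accept}(i) they still accept all bundles. The claim follows by induction.
\end{proof}

\section{An $\EFXs$ Allocation Algorithm}\label{sec:star}

Algorithm~\ref{alg:star} maintains a non-wasteful $\EFXs$ allocation $X$ and improves it by two rules, $\U_1$ and $\U_2$. Each rule lexicographically increases
\[
\Phi(X)=\text{the vector }(u_1,\ldots,u_n)\text{ sorted in non-decreasing order}.
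\]
When neither rule applies, the pool is distributed among the representatives.

The configuration of $X$ is built one group at a time, with ties broken in a fixed way. Let $r_a$ be an agent of minimum utility among those not yet in a group, and set $R_a=\{r_a\}$ and $L_a=u_{r_a}$. While some $i\in R_a$ and some ungrouped $j$ satisfy $v_i(X_j)>L_a$, add $j$ to $R_a$. The levels are non-decreasing and Property~\ref{prop:reach} holds.

\begin{observation}\label{obs:levels}
Every agent $i$ satisfies $\ell(i)\le u_i$. If $\ell(i)<\ell(j)$, then $v_i(X_j)\le\ell(i)$.
\end{observation}
\begin{proof}
The first claim holds by the choice of the representatives. For the second, $j$ was still ungrouped when the group of $i$ was finished.
\end{proof}

\begin{definition}
A set $S$ is \emph{tight for $i$} if $v_i(S)>\ell(i)$. It is \emph{tight} if it is tight for some agent. It is a \emph{minimal tight set} if it is tight and no proper subset is tight for any agent.
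\end{definition}

The empty set is not tight. If a minimal tight set $S$ is tight for $k$, then $S\subseteq D_k$, because $S\cap D_k$ is also tight for $k$.

\begin{algorithm}[t]
\caption{Complete $\EFXs$ allocation}\label{alg:star}
Input: a restricted additive instance and an arbitrary allocation $X^0$\\
Output: a complete allocation
\begin{algorithmic}[1]
\State $X_i\gets X^0_i\cap D_i$ for all $i$, and trim $X$
\While{$\U_1$ or $\U_2$ is applicable to the configuration of $X$}
\State Update $X$ by $\U_1$ if it is applicable, and by $\U_2$ otherwise
\EndWhile
\State $Q_a\gets\emptyset$ for every group $R_a$
\For{each $h\in P$}
\State Choose $a$ such that $X_{r_a}\cup Q_a$ is not tight, and add $h$ to $Q_a$ \label{line:fill}
\EndFor
\State Give $Q_a$ to $r_a$ for every $a$, and return the resulting allocation
\end{algorithmic}
\end{algorithm}

\subsubsection*{Rule $\U_1$}

The first rule raises a representative above her level. Other agents may lose utility, but they stay above the lowest level on the cycle.

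\begin{rulebox}{Rule $\U_1$}
\textbf{Precondition:} There is a transfer cycle in which every $S_s$ is a minimal tight set and is tight for $k_s$.

\smallskip
\textbf{Process:} Transfer along the cycle, and trim the result.

\smallskip
\textbf{Guarantee:} The new allocation $X'$ is non-wasteful and $\EFXs$, and $\Phi(X')\lexlarger\Phi(X)$.
\end{rulebox}

\begin{lemma}\label{lem:u1}
Rule $\U_1$ meets its guarantee.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:transfer} and~\ref{lem:trim}, $X'$ is non-wasteful and $\EFXs$. Let $Y$ be the allocation before trimming, and let $\theta=\min_s L_{a_s}$. Every moved agent $i$ has $v(Y_i)>\ell(i)\ge\theta$. So the agents of utility at most $\theta$ in $Y$ are exactly the unmoved agents with $u_i\le\theta$.

Such an agent $i$ accepts every bundle of $Y$. A subset of a bundle of $X$ is accepted by Observation~\ref{obs:accept}(i). A set $S_s$ is accepted by Observation~\ref{obs:accept}(ii), since $v_i(S_s-g)\le\ell(i)\le u_i$ for every $g\in S_s$.

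By Lemma~\ref{lem:trim}, these agents keep their utilities in $X'$, and all others end above $\theta$. Some moved representative had utility exactly $\theta$ in $X$. Hence the entries of $\Phi(X')$ that are at most $\theta$ form a proper sub-multiset of those of $\Phi(X)$, and Lemma~\ref{lem:lex} gives $\Phi(X')\lexlarger\Phi(X)$.
\end{proof}

We need two consequences of the rule being inapplicable.

\begin{lemma}\label{lem:nou1}
Suppose that Rule $\U_1$ is not applicable. Then:
\begin{enumerate}
\item[(i)] $v(h)\le\ell(j)$ for every agent $j$ and every $h\in P\cap D_j$;
\item[(ii)] for any pairwise disjoint $Q_1,\ldots,Q_t\subseteq P$, some set $X_{r_a}\cup Q_a$ is not tight.
\end{enumerate}
\end{lemma}
\begin{proof}
If (i) fails, then $\{h\}$ is a minimal tight set that is tight for $j$. With $k_1=j$ and $S_1=\{h\}$, it gives a transfer cycle of length one to which the rule applies.

If (ii) fails, choose for every $a$ a minimal tight subset of $X_{r_a}\cup Q_a$ and an agent for whom it is tight. Let $f(a)$ be the index of her group. The chosen sets are pairwise disjoint, and the map $f$ on $\{1,\ldots,t\}$ has a cycle. This is a transfer cycle to which the rule applies.
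\end{proof}

\subsubsection*{Rule $\U_2$}

Let $h\in P$. Call an agent $j$ \emph{shallow for $h$} if she wants $h$ and $u_j<\ell(j)+v(h)$. The second rule shows that a poorest shallow agent can always be given the good.

\begin{rulebox}{Rule $\U_2$}
\textbf{Precondition:} Rule $\U_1$ is not applicable, and some agent is shallow for some $h\in P$.

\smallskip
\textbf{Process:} Let $j$ have minimum utility among the agents shallow for $h$. Replace $X_j$ by an inclusion-minimal set $S\subseteq X_j+h$ with $v(S)>u_j$.

\smallskip
\textbf{Guarantee:} The new allocation $X'$ is non-wasteful and $\EFXs$, and $\Phi(X')\lexlarger\Phi(X)$.
\end{rulebox}

\begin{lemma}\label{lem:u2}
Rule $\U_2$ meets its guarantee.
\end{lemma}
\begin{proof}
We have $h\in S\subseteq D_j$, so $X'$ is non-wasteful. The utility of $j$ rises and the others are unchanged, so $\Phi$ increases and $j$ still accepts every bundle. It remains to show that each $i\ne j$ accepts $S$ at utility $u_i$. By the minimality of $S$ and the shallowness of $j$,
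\begin{equation}\label{eq:shallow}
v(S-g)\le u_j<\ell(j)+v(h)\qquad\text{for every }g\in S.
\end{equation}

\paragraph{Case 1: $i$ wants $h$ and $u_i\ge u_j$.} By \eqref{eq:shallow}, $v_i(S-g)\le u_i$ for every $g\in S$. So $i$ accepts $S$ by Observation~\ref{obs:accept}(ii).

\paragraph{Case 2: $i$ wants $h$ and $u_i<u_j$.} By the choice of $j$, agent $i$ is not shallow for $h$. Therefore
\[
\ell(i)+v(h)\le u_i<u_j<\ell(j)+v(h),
\]
so $\ell(i)<\ell(j)$. Observation~\ref{obs:levels} now gives
\[
v_i(S)\le v_i(X_j)+v(h)\le\ell(i)+v(h)\le u_i .
\]

\paragraph{Case 3: $h$ is worthless to $i$.} We may assume that $v_i(S)>u_i$. Then $v_i(X_j)\ge v_i(S)>u_i\ge\ell(i)$, and Observation~\ref{obs:levels} yields
\begin{equation}\label{eq:below}
\ell(j)\le\ell(i)\le u_i .
\end{equation}
We check the three conditions of Definition~\ref{def:star}.

For (A1), let $g\in S$. If $g\ne h$, then $g\in X_j$. Agent $i$ accepts and envies $X_j$, so $v_i(S)\le v_i(X_j)\le u_i+v(g)$. For $g=h$, inequalities \eqref{eq:shallow} and \eqref{eq:below} give
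\begin{equation}\label{eq:h}
v_i(S)\le v(S-h)<\ell(j)+v(h)\le u_i+v(h).
\end{equation}

For (A2), suppose that some $z\in S-h$ is also worthless to $i$. Then \eqref{eq:shallow} and \eqref{eq:below} give
\[
v_i(S)\le v(S-z)-v(h)<\ell(j)\le u_i,
\]
contrary to our assumption.

For (A3), Lemma~\ref{lem:nou1}(i) and \eqref{eq:below} give $v(h)\le\ell(j)\le u_i$. Hence $v_i(S)<2u_i$ by \eqref{eq:h}.
\end{proof}

\subsection{Allocating the Remaining Goods}

There are finitely many allocations and each update increases $\Phi$, so the main loop ends. From here on, $X$ is the allocation at that point, and utilities, levels, and tightness refer to its configuration. No agent is shallow for any good, that is,
\begin{equation}\label{eq:margin}
\ell(i)+v_i(h)\le u_i\qquad\text{for all }i\in N\text{ and }h\in P.
\end{equation}
For a good $h$ that is worthless to $i$, this is just Observation~\ref{obs:levels}.

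\begin{theorem}\label{thm:main}
For restricted additive valuations, Algorithm~\ref{alg:star} returns a complete $\EFXs$ allocation whose minimum utility is at least that of $X^0$. In particular, there is a complete allocation that is simultaneously $\EFXX$, $\EFXp$, $1/2$-$\EFX$, and max-min optimal.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:nou1}(ii), the choice in line~\ref{line:fill} is always possible, so the output is complete.

Consider a group with $Q_a\ne\emptyset$, and let $h$ be the last good added to $Q_a$. The set $(X_{r_a}\cup Q_a)-h$ is not tight. By \eqref{eq:margin}, every agent $i$ has
\[
v_i(X_{r_a}\cup Q_a)\le\ell(i)+v_i(h)\le u_i .
\]
Thus nobody envies a bundle that has grown. The other bundles are those of the $\EFXs$ allocation $X$, and no utility falls in the last step. So the output is $\EFXs$.

Neither the removal of worthless goods nor trimming lowers the minimum utility. The rules do not lower it either, as it is the first entry of $\Phi$. For the final claim, take $X^0$ to be max-min optimal and apply Observation~\ref{obs:implies}.
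\end{proof}

\section{A $0.754$-$\EFX$ Allocation Algorithm}\label{sec:approx}

Let $\rho=1.3247\ldots$ be the real root of $\rho^3=\rho+1$, so that
\begin{equation}\label{eq:rho}
1+\frac1\rho=\rho^2 .
\end{equation}
The \emph{score} of a set $S$ of goods is
\[
\varphi(S)=\begin{cases}\rho\,v(S)&\text{if }|S|\le1,\\ v(S)&\text{if }|S|\ge2.\end{cases}
\]
In both cases $v(S)\le\varphi(S)\le\rho\,v(S)$.

For a non-wasteful allocation $X$, let $G_X$ be the directed graph on $N$ with an edge $i\to j$ whenever $v_i(X_j)>\rho u_i$. Such an edge implies $u_j>\rho u_i$, so $G_X$ is acyclic.

In this section the configuration of $X$ is defined as follows. The representatives $r_1,\ldots,r_t$ are the sources of $G_X$, listed in non-decreasing order of the levels $L_a=\varphi(X_{r_a})$, with ties broken in a fixed way. The group $R_a$ consists of the agents reachable from $r_a$ but not from any of $r_1,\ldots,r_{a-1}$. We call $R_a$ and its members \emph{thin} if $|X_{r_a}|\le1$, and \emph{thick} otherwise.

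\begin{observation}\label{obs:gap}
These groups form a configuration, and:
\begin{enumerate}
\item[(i)] every agent $i$ has $\ell(i)\le\rho u_i$;
\item[(ii)] every non-representative $i$ has $\ell(i)<u_i$, and has an incoming edge from her own group;
\item[(iii)] every thick non-representative $i$ has $\rho^2\ell(i)<\rho u_i$.
\end{enumerate}
\end{observation}
\begin{proof}
Since $G_X$ is acyclic, every agent is reachable from a source, so the groups partition $N$. A directed path from $r_a$ to $k\in R_a$ stays inside $R_a$, as otherwise $k$ would be reachable from an earlier source. Utilities increase along the path, so each of its edges $i\to j$ satisfies
\[
u_j\ge v_i(X_j)>\rho u_i\ge\rho u_{r_a}\ge L_a .
\]
This gives Property~\ref{prop:reach} and (ii). Claim (i) follows from (ii) and from $L_a\le\rho u_{r_a}$. In a thick group $L_a=u_{r_a}$, so the same inequality gives (iii).
\end{proof}

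Algorithm~\ref{alg:approx} uses two rules, $\U_3$ and $\U_4$. Each lexicographically increases
\[
\Psi(X)=\big(L_1,\ldots,L_t,\underbrace{+\infty,\ldots,+\infty}_{n-t},|P|\big).
\]
The intermediate allocations are non-wasteful, but need not be approximately $\EFX$.

\begin{algorithm}[t]
\caption{Complete $(1/\rho)$-$\EFX$ allocation}\label{alg:approx}
Input: a restricted additive instance\\
Output: a complete allocation
\begin{algorithmic}[1]
\State $X\gets\langle\emptyset,\ldots,\emptyset\rangle$
\While{$\U_3$ or $\U_4$ is applicable to the configuration of $X$}
\State Update $X$ by an applicable rule
\EndWhile
\State Distribute $P$ by Stages 1 and 2 of Section~\ref{sec:finish}, and return the resulting allocation
\end{algorithmic}
\end{algorithm}

\subsubsection*{Rule $\U_3$}

This rule removes a violation of the desired guarantee.

\begin{rulebox}{Rule $\U_3$}
\textbf{Precondition:} There are agents $i,j$ and a good $g\in X_j$ with $v_i(X_j-g)>\rho u_i$.

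\smallskip
\textbf{Process:} Return $g$ to the pool.

\smallskip
\textbf{Guarantee:} The new allocation $X'$ is non-wasteful, and $\Psi(X')\lexlarger\Psi(X)$.
\end{rulebox}

\begin{lemma}\label{lem:u3}
Rule $\U_3$ meets its guarantee.
\end{lemma}
\begin{proof}
Clearly $X'$ is non-wasteful. The edge $i\to j$ is present both before and after the update. Every edge into another agent survives, because her bundle is unchanged and no utility has risen. So every source of $G_{X'}$ is a source of $G_X$ with an unchanged bundle. If some source has disappeared, then $\Psi$ increases by Lemma~\ref{lem:lex} with $\theta=L_t$. Otherwise the first $n$ entries are unchanged and $|P|$ increases.
\end{proof}

\subsubsection*{Rule $\U_4$}

This rule is the counterpart of Rule $\U_1$, with scores in place of values.

\begin{rulebox}{Rule $\U_4$}
\textbf{Precondition:} There is a transfer cycle with $\varphi(S_s)>\ell(k_s)$ for every $s$.

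\smallskip
\textbf{Process:} Transfer along the cycle.

\smallskip
\textbf{Guarantee:} The new allocation $X'$ is non-wasteful, and $\Psi(X')\lexlarger\Psi(X)$.
\end{rulebox}

\begin{lemma}\label{lem:u4}
Rule $\U_4$ meets its guarantee.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:transfer}, $X'$ is non-wasteful. Let $c=\min_s a_s$, and let $i$ be a source of $G_{X'}$ with $\varphi(X'_i)\le L_c$. We claim that $i$ is an unmoved representative.

Every moved agent receives a set whose score exceeds her level, which is at least $L_c$. So $i$ is unmoved. Suppose that $i$ is a non-representative in $R_a$, and apply Observation~\ref{obs:gap}(ii). If $a\ge c$, then $\varphi(X'_i)\ge u_i>L_a\ge L_c$, a contradiction. If $a<c$, then nobody in $R_a$ has moved, so $i$ still has an incoming edge, again a contradiction. This proves the claim.

The representative $r_c$ has moved. Therefore the new levels that are at most $L_c$ form a proper sub-multiset of the old levels that are at most $L_c$. Lemma~\ref{lem:lex} completes the proof.
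\end{proof}

\subsection{Allocating the Remaining Goods}\label{sec:finish}

The main loop ends because $\Psi$ increases with each update. Fix the allocation $X$ at that point, together with its pool, utilities, and configuration.

Call a set $S$ \emph{safe} if $v_i(S-g)\le\rho u_i$ for all $i\in N$ and $g\in S$. All bundles of $X$ are safe, since Rule $\U_3$ is not applicable. Our task is to add the pool to the bundles while keeping them safe.

\begin{definition}
A set $S$ is \emph{attractive} to agent $i$ if $v_i(S)>\ell(i)$, or if $v_i(g)>\ell(i)/\rho$ for some $g\in S$.
\end{definition}

If $S$ is attractive to $i$, then so is every superset of $S$, and some subset of $S\cap D_i$ has score greater than $\ell(i)$. On the other hand, Observation~\ref{obs:gap}(i) gives
\begin{equation}\label{eq:unattractive}
v_i(S)\le\ell(i)\le\rho u_i\qquad\text{whenever $S$ is not attractive to $i$.}
\end{equation}

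\begin{lemma}\label{lem:nou4}
\leavevmode
\begin{enumerate}
\item[(i)] There are no distinct indices $a_1,\ldots,a_q$ and pairwise disjoint sets $Q_{a_1},\ldots,Q_{a_q}\subseteq P$ such that every $X_{r_{a_s}}\cup Q_{a_s}$ is attractive to an agent of $R_{a_{s+1}}$, where $a_{q+1}=a_1$.
\item[(ii)] Every agent $i$ has $v_i(P)\le\ell(i)$, and $v_i(g)\le\ell(i)/\rho$ for all $g\in P$.
\item[(iii)] Every thick representative $r$ has $v_r(P)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (i) fails, with agents $k_s\in R_{a_{s+1}}$. Choose $S_s\subseteq(X_{r_{a_s}}\cup Q_{a_s})\cap D_{k_s}$ with $\varphi(S_s)>\ell(k_s)$. These sets form a transfer cycle to which Rule $\U_4$ applies, a contradiction.

By (i) with $q=1$, the set $X_{r_a}\cup P$ is attractive to no agent of $R_a$. This gives (ii). For a thick representative $r$, it also gives $u_r+v_r(P)\le\ell(r)=u_r$, which is (iii).
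\end{proof}

The next lemma shows that thick agents tolerate certain sets that are attractive to them. It is the only place where the value of $\rho$ matters.

\begin{lemma}\label{lem:thick}
Let $i$ be a thick agent, $B$ a bundle of $X$, and $Q\subseteq P$. Then $v_i(B\cup Q)\le\rho u_i$ in each of the following cases:
\begin{enumerate}
\item[(a)] $|B|\le1$ and $B$ is not attractive to $i$;
\item[(b)] for some $g\in Q$, the set $(B\cup Q)-g$ is not attractive to $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $B$ is not attractive to $i$. If $i$ is a representative, then $v_i(Q)=0$ by Lemma~\ref{lem:nou4}(iii), and the claim follows from \eqref{eq:unattractive}.

Otherwise we use Lemma~\ref{lem:nou4}(ii). In case (a), $v_i(B)\le\ell(i)/\rho$ and $v_i(Q)\le\ell(i)$. In case (b), $v_i((B\cup Q)-g)\le\ell(i)$ and $v_i(g)\le\ell(i)/\rho$. Either way, \eqref{eq:rho} and Observation~\ref{obs:gap}(iii) give
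\[
v_i(B\cup Q)\le\Big(1+\frac1\rho\Big)\ell(i)=\rho^2\ell(i)<\rho u_i . \qedhere
\]
\end{proof}

We distribute the pool in two stages. Let $P'$ be the part of the pool not yet used, so that initially $P'=P$. Along the way, some groups $R_a$ get a \emph{label} $Q_a\subseteq P$ and a \emph{successor} $\nxt(a)$ such that
\begin{equation}\label{eq:label}
X_{r_a}\cup Q_a\text{ is attractive to an agent of }R_{\nxt(a)} .
\end{equation}
Every label is deleted from $P'$ as soon as it is chosen, so the labels are pairwise disjoint.

\paragraph{Stage 1: the thin groups.} Call a thin group $R_a$ an \emph{exit} if $X_{r_a}$ is attractive to some thick agent. For an exit, set $Q_a=\emptyset$ and let $\nxt(a)$ be the index of that agent's group. Process the other thin groups $R_a$ one at a time:
\begin{itemize}
\item If $X_{r_a}\cup P'$ is attractive to no thin agent, give $P'$ to $r_a$. The allocation is now complete, and Stage~2 is skipped.
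\item Otherwise, let $Q_a\subseteq P'$ be inclusion-minimal such that $X_{r_a}\cup Q_a$ is attractive to some thin agent. Let $\nxt(a)$ be the index of her group, and give $Q_a$ to $r_a$.
\end{itemize}

\paragraph{Stage 2: the walk.} Start at any group, carrying nothing. At the current group $R_a$, act as follows and then, unless told to stop, move to $R_{\nxt(a)}$.
\begin{itemize}
\item If $R_a$ is an exit and a good is being carried, give that good to $r_a$. At any other visit to a thin group, do nothing.
\item If $R_a$ is thick and $X_{r_a}\cup P'$ is attractive to nobody, give $P'$ to $r_a$ and stop.
\item If $R_a$ is thick and $X_{r_a}\cup P'$ is attractive to somebody, let $Q_a\subseteq P'$ be inclusion-minimal such that $X_{r_a}\cup Q_a$ is attractive to somebody. There are two cases.
\begin{enumerate}
\item[(W1)] The set $X_{r_a}\cup Q_a$ is attractive only to thick agents. Let $\nxt(a)$ be the index of the group of one of them, and give $Q_a$ to $r_a$.
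\item[(W2)] The set $X_{r_a}\cup Q_a$ is attractive to a thin agent. Let $\nxt(a)$ be the index of her group. If $Q_a\ne\emptyset$, choose any $g\in Q_a$, give $Q_a-g$ to $r_a$, and carry $g$.
\end{enumerate}
\end{itemize}

In case (W2), the carried good remains part of the label $Q_a$, although it is given to a different agent. The labels serve only to show that the walk cannot close a cycle.

\begin{lemma}\label{lem:walk}
The two stages allocate every good of $P$, and each representative receives goods at most once. An exit's representative receives at most one good.
\end{lemma}
\begin{proof}
This is clear if Stage~2 is skipped. Otherwise every thin group has a successor when the walk starts. The walk never returns to a group, since by \eqref{eq:label} the first return would close a cycle that contradicts Lemma~\ref{lem:nou4}(i). Hence it stops. It can stop only at a thick group, whose representative takes all of $P'$.

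A good is picked up only on a step from a thick group to a thin group. The successor of a thin group is thick only if that thin group is an exit. So each carried good is delivered to an exit before the walk reaches another thick group. Thus at most one good is carried at a time, and none is carried when the walk stops.

Finally, exits and thick groups receive goods only at their single visit in Stage~2, and the other groups receive goods only in Stage~1.
\end{proof}

\begin{lemma}\label{lem:safe}
Every bundle that receives goods in the two stages is safe afterwards.
\end{lemma}
\begin{proof}
Suppose that $r_a$ receives a nonempty set $Q\subseteq P$, and let $S=X_{r_a}\cup Q$.

\emph{Thin groups other than exits.} For a thick agent $i$, the bundle $X_{r_a}$ is not attractive, so $v_i(S)\le\rho u_i$ by Lemma~\ref{lem:thick}(a). Let $i$ be thin and let $g\in S$. If $g\in Q$, then $S-g$ is not attractive to $i$ by the choice of $Q$, and \eqref{eq:unattractive} applies. If $g\notin Q$, then $g$ is the only good of $X_{r_a}$, so $S-g\subseteq P$. Hence $v_i(S-g)\le\ell(i)\le\rho u_i$ by Lemma~\ref{lem:nou4}(ii).

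\emph{Exits.} Here $S=\{x,g\}$, where $X_{r_a}=\{x\}$ and $g\in P$. Every agent $i$ has $v_i(x)\le\rho u_i$, because $r_a$ is a source of $G_X$. She also has $v_i(g)\le\ell(i)\le\rho u_i$.

\emph{Thick groups.} If the walk stops at $R_a$, then $S$ is attractive to nobody. The same holds in case (W2), by the minimality of $Q_a$. In both situations \eqref{eq:unattractive} shows that $S$ is safe. In case (W1), $S$ is attractive to no thin agent, so \eqref{eq:unattractive} covers the thin agents. The minimality of $Q_a=Q$ and Lemma~\ref{lem:thick}(b) cover the thick agents.
\end{proof}

The two stages lower no utility, and the bundles they leave unchanged were already safe. Lemmas~\ref{lem:walk} and~\ref{lem:safe} therefore prove our second result.

\begin{theorem}\label{thm:approx}
For restricted additive valuations, Algorithm~\ref{alg:approx} returns a complete $(1/\rho)$-$\EFX$ allocation, where $\rho$ is the real root of $\rho^3=\rho+1$ and $1/\rho>0.7548$.
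\end{theorem}

\section{Max-min Optimality of Almost $\EFX$ Allocations}\label{sec:maxmin}

Theorem~\ref{thm:main} keeps the optimal minimum utility, while Theorem~\ref{thm:approx} makes no such promise. We now show that this difference is unavoidable. Kaviani \textit{et al.}~\cite{kss} gave a four-agent instance in which the potential of \cite{ars} is maximized by an incomplete allocation. The following example is a parametrized variant of theirs.

\begin{example}\label{ex}
Let $\varepsilon>0$ and $1+2\varepsilon\le B<2$. There are four agents and nine goods, with the values in Table~\ref{tab}.
\end{example}

\begin{table}[h]
\centering
\begin{tabular}{c|ccccccccc}
 & $b$ & $b'$ & $x$ & $x'$ & $g$ & $z_1$ & $z_2$ & $z_1'$ & $z_2'$\\ \hline
$v_1$ & $B$ & $0$ & $1$ & $0$ & $0$ & $\varepsilon$ & $\varepsilon$ & $0$ & $0$\\
$v_2$ & $B$ & $0$ & $0$ & $1$ & $1$ & $0$ & $0$ & $0$ & $0$\\
$v_3$ & $0$ & $B$ & $0$ & $1$ & $0$ & $0$ & $0$ & $\varepsilon$ & $\varepsilon$\\
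$v_4$ & $0$ & $B$ & $1$ & $0$ & $1$ & $0$ & $0$ & $0$ & $0$
\end{tabular}
\caption{The valuations in Example~\ref{ex}.}\label{tab}
\end{table}

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item[(i)] For every $\alpha>1/2$, there is a restricted additive instance in which no complete max-min optimal allocation is both $\EFXX$ and $\alpha$-$\EFX$.
\item[(ii)] For every $\alpha>1/\sqrt2$, there is a restricted additive instance in which no complete max-min optimal allocation is $\alpha$-$\EFX$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take Example~\ref{ex} and let $T=1+2\varepsilon$. The bundles
\begin{equation}\label{eq:forced}
\{x,z_1,z_2\},\qquad\{b\},\qquad\{x',z_1',z_2'\},\qquad\{b'\}
\end{equation}
give agents $1,2,3,4$ utility at least $T$ each.

Conversely, suppose that all utilities are at least $T$. If agent $2$ does not hold $b$, she needs both $x'$ and $g$. Agent $3$ then needs $b'$, which leaves agent $4$ with utility at most $1<T$. So agent $2$ holds $b$, and by symmetry agent $4$ holds $b'$. Agents $1$ and $3$ now need all the other goods that they want. Thus every complete max-min optimal allocation is \eqref{eq:forced} with $g$ added to one bundle. By symmetry, there are two cases.

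If agent $2$ receives $g$, then agent $1$ has utility $T$ and values $X_2-g$ at $B$. The allocation is not $\alpha$-$\EFX$ for any $\alpha>T/B$.

If agent $1$ receives $g$, then agent $4$ has utility $B$ and values $X_1\setminus\{z_1,z_2\}$ at $2$. The allocation is not $\EFXX$, and it is not $\alpha$-$\EFX$ for any $\alpha>B/2$.

For (i), take $B=2-\varepsilon$. For (ii), take $B=\sqrt2$. In both cases, let $\varepsilon$ be small enough that $T/B<\alpha$.
\end{proof}

By part (i), the constant $2$ in (A3) cannot be lowered in Theorem~\ref{thm:main}. By part (ii), the worthless good allowed by (A2) cannot be forbidden there. Since \eqref{eq:forced} is itself $\EFX$, a protocol for exact $\EFX$ that starts from an arbitrary partial $\EFX$ allocation must sometimes make the poorest agent poorer. Rule $\U_4$ can do this, by a factor of less than $\rho$ in a single step, when it replaces a bundle by a singleton. Whether complete $\EFX$ allocations always exist for restricted additive valuations remains open.

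\begin{thebibliography}{99}

\bibitem{multigraph} M.~Afshinmehr, A.~Ashuri, P.~Mahmoudkhan, K.~Mehlhorn, and A.~M. Shahrezaei. EFX allocations exist on multi-graphs. arXiv:2606.18665, 2026.

\bibitem{share} H.~Akrami, U.~Feige, R.~Mahara, K.~Mehlhorn, and N.~Rathi. The power of share-based notions in proving envy-based fairness guarantees. arXiv:2602.11732, 2026.

\bibitem{counter} H.~Akrami, S.~Mackenzie, A.~Mayorov, K.~Mehlhorn, S.~Srinivas, M.~Suzuki, and C.~Weidenbach. EFX need not exist. arXiv:2604.18216, 2026.

\bibitem{ars} H.~Akrami, R.~Rezvan, and M.~Seddighin. An EF2X allocation protocol for restricted additive valuations. In \emph{IJCAI}, pages 17--23, 2022. Full version: arXiv:2202.13676.

\bibitem{afs} G.~Amanatidis, A.~Filos-Ratsikas, and A.~Sgouritsa. Pushing the frontier on approximate EFX allocations. In \emph{EC}, 2024. arXiv:2406.12413.

\bibitem{amn} G.~Amanatidis, E.~Markakis, and A.~Ntokos. Multiple birds with one stone: Beating $1/2$ for EFX and GMMS via envy cycle elimination. \emph{Theoretical Computer Science}, 841:94--109, 2020.

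\bibitem{ags} A.~Ashuri, V.~Gkatzelis, and A.~Sgouritsa. EF2X exists for four agents. In \emph{AAAI}, 2025.

\bibitem{bansal} N.~Bansal and M.~Sviridenko. The Santa Claus problem. In \emph{STOC}, pages 31--40, 2006.

\bibitem{budish} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem{cgh} I.~Caragiannis, N.~Gravin, and X.~Huang. Envy-freeness up to any item with high Nash welfare: The virtue of donating items. In \emph{EC}, 2019.

\bibitem{caragiannis} I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang. The unreasonable fairness of maximum Nash welfare. \emph{ACM Transactions on Economics and Computation}, 7(3), 2019.

\bibitem{cgm} B.~R. Chaudhury, J.~Garg, and K.~Mehlhorn. EFX exists for three agents. \emph{Journal of the ACM}, 71(1), 2024.

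\bibitem{charity} B.~R. Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa. A little charity guarantees almost envy-freeness. \emph{SIAM Journal on Computing}, 50(4):1336--1358, 2021.

\bibitem{farhadi} A.~Farhadi, M.~Hajiaghayi, M.~Latifian, M.~Seddighin, and H.~Yami. Almost envy-freeness, envy-rank, and Nash social welfare matchings. In \emph{AAAI}, 2021.

\bibitem{fkw} A.~Filos-Ratsikas, G.~Kalantzis, and F.~Wang. Approximate envy-free allocations up to any $k$ goods. arXiv:2605.10371, 2026.

\bibitem{hypergraph} I.~Kakatelis, T.~Lianeas, A.~Sgouritsa, and M.~M. Sotiriou. Almost EFX in hypergraphs. arXiv:2606.26948, 2026.

\bibitem{kss} A.~Kaviani, M.~Seddighin, and A.~M. Shahrezaei. Almost envy-free allocation of indivisible goods: A tale of two valuations. arXiv:2407.05139, 2024.

\bibitem{lipton} R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi. On approximately fair allocations of indivisible goods. In \emph{EC}, pages 125--131, 2004.

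\bibitem{plaut} B.~Plaut and T.~Roughgarden. Almost envy-freeness with general valuations. \emph{SIAM Journal on Discrete Mathematics}, 34(2):1039--1068, 2020.

\bibitem{prakash} V.~Prakash HV. $1/\sqrt2$-EFX allocations exist. arXiv:2611.41829, 2026.

\end{thebibliography}

\appendix
\section{A Lemma on Lexicographic Comparison}

\begin{lemma}\label{lem:lex}
Let $x$ and $y$ be non-decreasing vectors of the same length with entries in $\mathbb R\cup\{+\infty\}$, and let $\theta\in\mathbb R$. Suppose that the entries of $y$ that are at most $\theta$ form a proper sub-multiset of the entries of $x$ that are at most $\theta$. Then $y\lexlarger x$.
\end{lemma}
\begin{proof}
Let $s$ be the smallest number that occurs more often in $x$ than in $y$. By hypothesis, $s$ exists and $s\le\theta$, and every smaller number occurs equally often in the two vectors. Let $p$ be the number of entries of $y$ that are at most $s$. Then $x$ and $y$ agree in their first $p$ positions, and $x_{p+1}=s<y_{p+1}$.
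\end{proof}

\end{document}
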